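\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\p}{\mathbf{P}}
\newcommand{\tp}{\tilde{\mathbf{P}}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\tq}{\tilde{\mathbf{Q}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Population's Feasible Posterior Beliefs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arieli and Babichenko showed that a distribution over the empirical
distributions of posteriors in a population is feasible exactly when it is a
mean-preserving spread of an explicit distribution with one atom for each state.
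We give a short proof of their theorem in full generality. The proof rests on one
linear condition on random measures. For a single agent this condition is Bayes's
rule, and for the population it is the spread condition. Necessity then follows
by adding the agents up, and sufficiency by subtracting them one at a time. No
approximation, compactness, or symmetry argument is involved.
\end{abstract}

\section{Introduction}

An economist can seldom observe what people know, but she can often ask what they
believe. Which answers are consistent with a common prior and Bayesian updating?
With one agent, any distribution of beliefs that averages to the prior can occur
\citep{blackwell1951,aumann1995}. With several agents there are further
restrictions. These were described for two agents by \citet{dawid1995}, and later
in terms of no-trade conditions by \citet{abst2021} and \citet{morris2020}.

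\citet{ab2022} discovered that the answer is much cleaner if the economist only
counts how many agents hold each belief. The distribution of these counts pins
down their expectation in every state, and it is feasible exactly when it splits
into state-by-state distributions with those expectations.

In this work we give a simpler proof of their theorem. We view a group of agents
as a random measure that puts one unit of mass on the belief of each member. We
call the group \emph{calibrated} if, averaged over members and realizations,
states occur as often as the members say they do. This property is linear in the
measure. Thus a population of Bayesian agents is calibrated. In the other
direction, a member drawn at random from a calibrated group is calibrated, and
therefore so is the group that she leaves behind. Repeating the draw takes the
population apart into Bayesian agents.

We compare this argument with the closest earlier work under three
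headings.\footnote{The comparison with \citet{ab2022} refers to the arXiv text. We
have not seen the text of the journal version.}

\paragraph{Necessity} \citet{ab2022} first treat finite signal sets by a
computation with auxiliary measures. They reach the general case by discretizing
beliefs, extracting weakly convergent subsequences, and passing to the limit.
Their discussion already identifies linearity as the reason for the result. We
apply linearity directly to the definition of conditional probability, which
replaces both the finite computation and the limiting argument.

\paragraph{Sufficiency} \citet{ab2022} list the atoms of the empirical
distribution, assign them to the agents by a uniform permutation, and compute the
posteriors from Radon--Nikodym derivatives. Our draws are a sample without
replacement, so they produce the same information structure as theirs. What
changes is the verification. We never choose a measurable listing of the atoms,
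use exchangeability, or compute a posterior. Each step is one draw and one
subtraction.

\paragraph{Conditional feasibility} \citet[Theorem~1]{abs2023} show that joint
belief distributions conditional on the state are feasible if and only if the
marginals of each agent are feasible. One can assemble a second proof from their
theorem and the single-agent characterization (their Observation~1). That route
avoids limits, but it still has to turn empirical distributions into symmetric
distributions over profiles, and then to pass from individual marginals to the
population and back. Our proof uses neither result.

\medskip
The ingredients are classical. Calibration goes back at least to
\citet{dawid1982}, and the fact that a posterior remains the posterior when it is
itself used as the signal is standard in the works on feasibility cited above.
The subtraction step is a form of the martingale property of sampling without
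replacement (see, e.g., \citealp{serfling1974}). Our contribution is to state one
condition for groups of every size, so that both directions of the theorem follow
from its linearity.

Section~\ref{sec:warm} shows the idea in an example. Section~\ref{sec:main}
states the theorem and contains the entire proof; it can be read on its own.
Section~\ref{sec:infinite} notes that the proof also covers infinite state
spaces.

\section{Warm-up Example}\label{sec:warm}

Suppose that the states $0$ and $1$ are equally likely, and that each of $n$
agents ends up assigning probability $\frac14$ or $\frac34$ to state $1$. Call
her an \emph{optimist} in the second case. If she is an optimist with probability
$p_\omega$ in state $\omega$, then her two beliefs agree with Bayes's rule
exactly when $p_1=3p_0$ and $1-p_0=3(1-p_1)$, that is, when $p_0=\frac14$ and
$p_1=\frac34$. Fix these values.

\begin{proposition}[\citealp{ab2022}]\label{pro:ex}
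A distribution $\p$ of the fraction of optimists is feasible if and only if
$\p=\frac12\q^0+\frac12\q^1$, where $\q^\omega$ is a distribution with mean
$p_\omega$.
\end{proposition}

For instance, the uniform distribution on $\{0,\frac13,\frac23,1\}$ is feasible
for three agents: take $\q^0=(\frac12,\frac14,\frac14,0)$ and
$\q^1=(0,\frac14,\frac14,\frac12)$.

\begin{proof}[Proof of Proposition~\ref{pro:ex}]
In state $\omega$ every Bayesian agent adds $p_\omega$ to the expected number of
optimists, so the expected fraction is $p_\omega$. This gives necessity.

For sufficiency, in state $\omega$ prepare a deck of $n$ cards and mark a
fraction of them that is drawn from $\q^\omega$. Suppose that $k$ cards remain
and that the expected number of marked cards among them, given the state, is
$kp_\omega$. This holds for $k=n$. Deal a random card privately to agent $k$. It
is marked with probability $p_\omega$, so she is an optimist exactly when it is
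marked. The expected number of marked cards left is
$kp_\omega-p_\omega=(k-1)p_\omega$, and we continue with the next agent.
\end{proof}

\section{Model and the Main Result}\label{sec:main}

Let $\Omega$ be a finite set of states and let $X=\Delta(\Omega)$ be the set of
beliefs. The prior $\mu\in X$ has full support. We write $\theta$ for the random
state and $\omega$ for its possible values. Let $\Delta_n(X)$ consist of the
measures $\frac1n\sum_{j=1}^n\delta_{x^j}$ with $x^1,\dots,x^n\in X$. Sets of
measures on $X$ carry the $\sigma$-algebra generated by the maps $N\mapsto N(B)$,
where $B\subseteq X$ is Borel. On $\Delta(X)$ this is the usual Borel
$\sigma$-algebra.

An \emph{information structure} $G$ is a joint distribution of
$(\theta,s_1,\dots,s_n)$ under which $\theta\sim\mu$ and each signal $s_j$ lies
in an arbitrary measurable space $S_j$. The posterior $y^j\in X$ of agent $j$ is
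given by $y^j_\omega=\Pr(\theta=\omega\mid s_j)$. We denote by $\p_G$ the
distribution of $\frac1n\sum_{j=1}^n\delta_{y^j}$.

\begin{definition}
We say that $\p\in\Delta(\Delta_n(X))$ is \emph{feasible} if it equals $\p_G$ for
an information structure $G$.
\end{definition}

\subsection{Main Result}

The \emph{expectation} of a distribution $\q$ over $\Delta(X)$ is the measure
$\tq(B)=\int H(B)\dd\q(H)$ on $X$. Given $\p\in\Delta(\Delta_n(X))$, put
\[
\tp^\omega(B)=\frac{1}{\mu_\omega}\int_B x_\omega\dd\tp(x),
\qquad
\p'=\sum_{\omega\in\Omega}\mu_\omega\,\delta_{\tp^\omega}.
\]
As in \citet{ab2022}, $\p$ is a \emph{mean-preserving spread} of $\p'$ if there
are distributions $\q^\omega$ over $\Delta(X)$ such that\footnote{This forces
each $\tp^\omega$ to have mass one, that is, $\tp$ to have mean $\mu$. Full
support serves only to define $\tp^\omega$. If states with $\mu_\omega=0$ are
allowed and are left out of $\p'$, the proof below still applies: the spread
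condition then gives $\sum_{\omega:\mu_\omega>0}\int x_\omega\dd\tp=1$, so for
$N=H$ both sides of \eqref{eq:cal} vanish at the remaining states.}
\[
\p=\sum_{\omega\in\Omega}\mu_\omega\q^\omega
\qquad\text{and}\qquad
\tq^\omega=\tp^\omega\ \text{ for every }\omega\in\Omega.
\]

\begin{theorem}[\citealp{ab2022}]\label{thm:main}
For every $n$ and every $\p\in\Delta(\Delta_n(X))$, feasibility of $\p$ is
equivalent to $\p$ being a mean-preserving spread of $\p'$.
\end{theorem}

The proof follows that of Proposition~\ref{pro:ex}. Each card now carries a
belief, and Equation~\eqref{eq:cal} below takes the place of the expected number
of marked cards.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $N$ be a random measure on $X$ of mass at most $n$, defined jointly with
$\theta$. Call $N$ \emph{calibrated} if for every state $\omega$ and every Borel
set $B\subseteq X$,
\begin{equation}\label{eq:cal}
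\E\big[\one_{\{\theta=\omega\}}\,N(B)\big]=\E\Big[\int_B x_\omega\dd N(x)\Big].
\end{equation}
Both sides are linear in $N$. We write out two special cases.

\begin{enumerate}
\item[(a)] Let $N=\delta_y$ for a random belief $y$. Then \eqref{eq:cal} reads
$\Pr(\theta=\omega,\,y\in B)=\E[y_\omega\one_{\{y\in B\}}]$, which is the
definition of $y_\omega=\Pr(\theta=\omega\mid y)$.

\item[(b)] Let $N=H$ have distribution $\p$, and let $\q^\omega$ be its
distribution given $\theta=\omega$. Then \eqref{eq:cal} reads
$\mu_\omega\tq^\omega(B)=\mu_\omega\tp^\omega(B)$. Choosing the joint
distribution of $(\theta,H)$ is the same as choosing a decomposition
$\p=\sum_\omega\mu_\omega\q^\omega$. Hence $\p$ is a mean-preserving spread of
$\p'$ if and only if there is a calibrated $H$ with distribution $\p$.
\end{enumerate}

\paragraph{Sufficiency} By (b), take a calibrated $H\sim\p$ and set $N_n=nH$. For
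$k=n,\dots,1$, suppose that $N_k$ is calibrated and is a sum of $k$ Dirac
measures. Given $\theta$ and everything drawn so far, draw $y^k$ from $N_k/k$,
and set\footnote{No selection is involved. For each $B$, the quantity
$N_k(B)=nH(B)-\sum_{j>k}\one_B(y^j)$ is a random variable, which is all that
drawing from $N_k/k$ requires. We discard the null event $N_k(\{y^k\})=0$, which
is measurable because the diagonal of $X\times X$ is Borel.}
\[
N_{k-1}=N_k-\delta_{y^k}.
\]
Since $\E[\delta_{y^k}\mid\theta,N_k]=N_k/k$, each side of \eqref{eq:cal} has the
same value for $\delta_{y^k}$ as for $N_k/k$. So $\delta_{y^k}$ is calibrated,
and by linearity so is $N_{k-1}$. As $y^k$ is an atom of $N_k$, the measure
$N_{k-1}$ is a sum of $k-1$ Dirac measures, and the induction continues.

At the end $N_0=0$, so $H=\frac1n\sum_k\delta_{y^k}$. Let $G$ give agent $k$ the
signal $s_k=y^k$. By (a) her posterior is $y^k$, and therefore $\p_G=\p$.

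\paragraph{Necessity} Let $\p=\p_G$ and let $y^j$ be the posterior of agent $j$.
The event $\{y^j\in B\}$ is determined by $s_j$, so the definition of
$y^j_\omega=\Pr(\theta=\omega\mid s_j)$ gives the equality in (a). Thus each
$\delta_{y^j}$ is calibrated, and by linearity so is
$H=\frac1n\sum_j\delta_{y^j}$. Since $H\sim\p$, (b) completes the proof. \qed

\section{Infinite State Spaces}\label{sec:infinite}

The finiteness of $\Omega$ was used only to speak of one state at a time. Now let
$\Omega$ be a Polish space with an arbitrary prior $\mu$. Then
$X=\Delta(\Omega)$ is Polish, and the posterior of agent $j$ is the regular
conditional distribution of $\theta$ given $s_j$, which exists and is almost
surely unique. Feasibility is defined as before.

\begin{proposition}
A distribution $\p\in\Delta(\Delta_n(X))$ is feasible if and only if there is a
pair $(\theta,H)$ with $\theta\sim\mu$ and $H\sim\p$ such that
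\[
\E\big[\one_{\{\theta\in A\}}\,H(B)\big]=\int_B x(A)\dd\tp(x)
\qquad\text{for all Borel } A\subseteq\Omega,\ B\subseteq X.
\]
\end{proposition}

\begin{proof}
In \eqref{eq:cal}, replace $\{\theta=\omega\}$ by $\{\theta\in A\}$ and
$x_\omega$ by $x(A)$. The displayed condition says that $H$ is calibrated, and it
takes the place of (b). Case (a) now says that $y$ is a regular conditional
distribution of $\theta$ given $y$. The sufficiency and necessity paragraphs of
Section~\ref{sec:proof} apply with no further change.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Arieli and Babichenko(2022)]{ab2022}
Itai Arieli and Yakov Babichenko.
\newblock A population's feasible posterior beliefs.
\newblock \emph{arXiv:2202.01846}, 2022. Journal version: \emph{Journal of
Economic Theory}, 215:105764, 2024.

\bibitem[Arieli et~al.(2021)]{abst2021}
Itai Arieli, Yakov Babichenko, Fedor Sandomirskiy, and Omer Tamuz.
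\newblock Feasible joint posterior beliefs.
\newblock \emph{Journal of Political Economy}, 129(9):2546--2594, 2021.

\bibitem[Arieli et~al.(2023)]{abs2023}
Itai Arieli, Yakov Babichenko, and Fedor Sandomirskiy.
\newblock Feasible conditional belief distributions.
\newblock \emph{arXiv:2307.07672}, 2023.

\bibitem[Aumann et~al.(1995)]{aumann1995}
Robert~J. Aumann, Michael Maschler, and Richard~E. Stearns.
\newblock \emph{Repeated Games with Incomplete Information}.
\newblock MIT Press, 1995.

\bibitem[Blackwell(1951)]{blackwell1951}
David Blackwell.
\newblock Comparison of experiments.
\newblock In \emph{Proceedings of the Second Berkeley Symposium on Mathematical
Statistics and Probability}, pages 93--102. University of California Press, 1951.

\bibitem[Dawid(1982)]{dawid1982}
A.~Philip Dawid.
\newblock The well-calibrated Bayesian.
\newblock \emph{Journal of the American Statistical Association},
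77(379):605--610, 1982.

\bibitem[Dawid et~al.(1995)]{dawid1995}
A.~Philip Dawid, Morris~H. DeGroot, and Julia Mortera.
\newblock Coherent combination of experts' opinions.
\newblock \emph{Test}, 4(2):263--313, 1995.

\bibitem[Morris(2020)]{morris2020}
Stephen Morris.
\newblock No trade and feasible joint posterior beliefs.
\newblock Working paper, 2020.

\bibitem[Serfling(1974)]{serfling1974}
Robert~J. Serfling.
\newblock Probability inequalities for the sum in sampling without replacement.
\newblock \emph{Annals of Statistics}, 2(1):39--48, 1974.

\end{thebibliography}

\end{document}
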